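\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\ex}{\textup{ex}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{rem}[theorem]{Remark}

\title{A parity proof of lower bounds for the Tur\'an densities of daisies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $r$-uniform $t$-daisy $\D_r^t$ is obtained by adjoining a fixed $(r-t)$-set to each $t$-subset of a disjoint $2t$-set. Ellis and King proved lower bounds for its Tur\'an density that are polynomial in $1/r$, using additive combinatorics. Ellis, Ivan and Leader later proved a constant lower bound, using linear algebra over $\mathbb F_2$. We give a half-page proof of the Ellis--King theorem that uses neither, and which shows that $\pi(\D_r^t)\geq 1/(18\log r)$ for all $r\geq t\geq 2$. We colour sets of integers according to the power of $2$ that divides the product of their differences. A monochromatic daisy would then produce three odd numbers with sum zero.
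\end{abstract}

\maketitle

\section{Introduction}

Let $r\geq t\geq 2$ be integers. Given disjoint sets $S$ and $U$ with $|S|=r-t$ and $|U|=2t$, the family
$$\{S\cup T \ : \ T\subset U,\ |T|=t\}$$
is called an $r$-uniform {\em $t$-daisy}, and is denoted by $\D_r^t$. The {\em Tur\'an number} $\ex(n,\D_r^t)$ is the size of a largest family of $r$-subsets of $[n]=\{1,\dots,n\}$ containing no $t$-daisy, and the {\em Tur\'an density} is
$$\pi(\D_r^t)=\lim_{n\to\infty}\frac{\ex(n,\D_r^t)}{\binom nr}.$$
Throughout, $\log$ without a subscript is the natural logarithm.

Daisies were introduced by Bollob\'as, Leader and Malvenuto \cite{BLM}. They conjectured, as did Bukh, that $\pi(\D_r^t)\to0$ as $r\to\infty$ for each fixed $t$, and they noted the lower bound $r!/r^r$. The first polynomial lower bounds were given by the main theorem of Ellis and King \cite{EK}.

\begin{theorem}[Ellis--King]\label{thm:EK}
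The $2$-daisy satisfies $\pi(\D_r^2)=\Omega(1/r)$, and for every $t\geq3$,
$$\pi(\D_r^t)\geq r^{-\frac{4t-2}{\binom{2t}{t}-1}-O(1/\sqrt{\log r})}.$$
\end{theorem}

Their proof uses Singer's Sidon sets when $t=2$, and Behrend's construction followed by random sampling and deletion when $t\geq 3$. Ellis, Ivan and Leader \cite{EIL} then disproved the conjecture. They showed that the bases of $\mathbb F_2^r$ form a daisy-free family, and deduced that $\pi(\D_r^2)\geq\prod_{j\geq1}(1-2^{-j})\approx0.29$. Feng \cite{Feng} has recently raised the constant to about $0.38$ by working over $\mathbb F_5$.

The argument of \cite{EIL} is the simplest earlier proof of Theorem \ref{thm:EK} that we know. It takes a quotient by the span of $S$ to exclude daisies, counts the bases of $\mathbb F_2^r$, and bounds the resulting product away from zero. It then transfers the family to $[n]$ by a blow-up (or, as in \cite{Feng}, by a random labelling). The purpose of this note is to prove Theorem \ref{thm:EK} without any of these steps. We work with the integers $1,\dots,n$ themselves, exclude daisies by parity, and find a large family by a union bound and the pigeonhole principle. The result is weaker than that of \cite{EIL} by a logarithmic factor, but stronger than Theorem \ref{thm:EK} for every $t$.

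\begin{theorem}\label{thm:main}
For all integers $n\geq r\geq t\geq2$, we have $\ex(n,\D_r^t)\geq\binom nr/(18\log r)$. Consequently,
$$\pi(\D_r^t)\geq\frac1{18\log r}\geq\max\left\{\frac1{18r},\ r^{-6/\sqrt{\log r}}\right\}.$$
\end{theorem}

The two terms in the maximum give the two assertions of Theorem \ref{thm:EK}, the second with no need for the main term in the exponent.

The proof rests on the identity
\begin{equation}\label{eq:id}
(a-b)(c-d)+(a-c)(d-b)+(a-d)(b-c)=0.
\end{equation}
As far as we know, the colouring to which we apply it is new, but the ingredients have precedents. From \cite{EK} we take the ideas of discarding the sets that meet one of about $r^2$ classes twice, of averaging over residues, and of adding up opposite members of a daisy. Identity \eqref{eq:id} is a case of the three-term Grassmann--Pl\"ucker relation, which Feng \cite{Feng} uses to exclude daisies by restricting the values of a determinant over a finite field. Our colour can be viewed as the $2$-adic valuation of a Vandermonde determinant, reduced to a residue, and we need no information about its distribution. The behaviour of valuations in \eqref{eq:id} is familiar from the four-point condition for trees \cite{Buneman} and from valuated matroids \cite{DW}. None of these results is needed below.

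In Section \ref{sec:proof} we prove Theorem \ref{thm:main}, and then comment on asymmetric daisies and on the limits of the method.

\section{The Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
Every $t$-daisy contains a $2$-daisy: move $t-2$ elements of $U$ into $S$, and keep four of the others. So we may assume that $t=2$.

Let $k=\lceil2\log_2r\rceil$, and call an $r$-subset of $[n]$ {\em good} if no two of its elements are congruent modulo $2^k$. For a nonzero integer $x$, let $\nu(x)$ be the exponent of the largest power of $2$ dividing $x$. For $A\subset[n]$, put
$$w(A)=\sum_{i,j\in A,\ i<j}\nu(j-i).$$
Colour each good set $A$ with the residue of $w(A)$ modulo $2k$, and let $\F$ be a largest colour class.

Suppose that $\F$ contains a daisy, given by sets $S$ and $U=\{a,b,c,d\}$. Then
$$w(S\cup\{a,b\})+w(S\cup\{c,d\})=2w(S)+\sum_{s\in S,\ u\in U}\nu(s-u)+\nu\big((a-b)(c-d)\big),$$
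and likewise for the other two ways of splitting $U$ into pairs. The three left-hand sides agree modulo $2k$, and only the last term on the right depends on the splitting. So $\nu$ takes the same value modulo $2k$ on the three products in \eqref{eq:id}. Any two elements of $U$ lie in a common good set, so each factor of these products has $\nu<k$. The three values therefore lie in $\{0,\dots,2k-2\}$, and so they are all equal, say to $v$. Dividing \eqref{eq:id} by $2^v$ gives three odd integers with sum zero, which is impossible. Hence $\F$ is $\D_r^2$-free.

It remains to count. Each element of $[n]$ is congruent modulo $2^k$ to at most $(n-1)/2^k$ others, so the proportion of pairs that are congruent is at most $2^{-k}$. By the union bound, the proportion of $r$-sets that are not good is at most $\binom r2 2^{-k}<\frac12$. There are $2k$ colours, and $4k\leq12\log_2r\leq18\log r$, so
$$|\F|\geq\frac1{4k}\binom nr\geq\frac1{18\log r}\binom nr.$$
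The last inequality in the theorem follows from $\log r\leq r$, and from $18y^2\leq e^{6y}$ with $y=\sqrt{\log r}$.
\end{proof}

\begin{rem}
The same bound holds for asymmetric daisies, in which $|U|=s$ need not equal $2t$, provided that $t\geq2$ and $s\geq t+2$. Indeed, these also contain $2$-daisies. It fails for $s=t+1$, where Pikhurko, Yang and Zhu \cite{PYZ} have shown that the Tur\'an density is $\Theta_t(1/r)$.
\end{rem}

\begin{rem}
No colouring of all the good sets can use many fewer colours than ours. Suppose that $n\geq2^k$, and that the good sets are coloured with $m\geq2$ colours with no monochromatic $2$-daisy. The sets $[r-2]\cup\{a,b\}$ with $r-2<a<b\leq2^k$ are good, so they give an $m$-colouring of the edges of a complete graph on more than $r^2-r$ vertices with no monochromatic $K_4$. The $m$-colour Ramsey number of $K_4$ is at most $(3m)!/6^m\leq m^{3m}$ (see \cite{GG}), so $m=\Omega(\log r/\log\log r)$.
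\end{rem}

\end{document}
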